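\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\def\HH{{\mathbb H}}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}

\begin{document}
\title[Rigid trinomial hypersurfaces and the Jacobian ideal]
{Automorphisms of rigid trinomial hypersurfaces via the Jacobian ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arzhantsev and Gaifullin proved that every automorphism of a rigid trinomial affine hypersurface permutes and rescales the variables. We give a short elementary proof, based on the fact that a derivation of degree zero preserving the Jacobian ideal of the trinomial is diagonal. The proof treats all variables alike, works for any number of terms from three on, and finds the isomorphisms between such hypersurfaces at the same time.
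\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero. For an irreducible affine variety $X$ we write $\KK[X]$ for its coordinate algebra and $\Aut(X)$ for its automorphism group. One says that $X$ is \emph{rigid} when every action of the additive group $\GG_a$ on $X$ is trivial. In algebraic terms, zero is the only locally nilpotent derivation of $\KK[X]$, that is, the only derivation $D$ such that each element is killed by a power of $D$; see \cite[Section~1.5]{F}. We use rigidity in this algebraic form.

Many rigid varieties are given by \emph{trinomials}, which are sums of three monomials in disjoint sets of variables \cite{KZ,Ar,Ga}. A trinomial hypersurface has two evident kinds of symmetries, namely permutations and rescalings of the variables. Arzhantsev and Gaifullin \cite[Theorem~3]{AG} showed that in the rigid case these generate the whole automorphism group.

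Their proof begins with the uniqueness of the maximal torus in $\Aut(X)$ and identifies this torus through the classification of rigid toric varieties. The rays of the weight cone then control the variables that share a term with another variable. The pure powers are treated in three further cases. These rely on the automorphism groups of Fermat curves \cite{Tz} and, in degree three, on the automorphism group of the Fermat cubic surface and the rigidity of the cone over it \cite{CPW}.

The shortest earlier argument we know is due to Trushin \cite{Tr}, who states the theorem for any number of terms. It retains the maximal torus and the weight cone. For the pure powers it uses the Hessian of a Fermat form to reduce to a triangular automorphism, and then excludes the latter by constructing a $\GG_a$-action. The neutral component of $\Aut(X)$ for wider classes of rigid varieties is studied in \cite{BG,Pe}.

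In this paper we work with the Jacobian ideal of the trinomial. It is a monomial ideal, so it is preserved by all the derivations $x_j\,\partial/\partial x_j$, although the hypersurface is not. The main observation, Lemma~\ref{key}, is that their linear combinations are the only derivations of degree zero preserving this ideal. Unlike the torus acting on $X$, these derivations distinguish any two monomials. Hence no variable needs separate treatment, and the maximal torus, the weight cone, the Fermat case and the triangular automorphisms all drop out of the proof.

Recovering a hypersurface from its Jacobian ideal is a classical idea \cite{MY}, and partial derivatives are used to find linear automorphisms of forms in \cite{GLMV}. Derivations of monomial algebras were described by Brumatti and Simis \cite{BS} and applied to automorphism groups of finite-dimensional monomial algebras in \cite{DLMR}. Lemma~\ref{key} is a simple computation of the same kind. All these works are cited for credit only, since everything we need is proved below.

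Section~\ref{s2} contains the one argument about general rigid algebras that we keep from \cite{AG}. The description of the automorphism group (Theorem~\ref{main}) is stated in Section~\ref{s3} and proved in Section~\ref{s4}. In Section~\ref{s5} we read off the classification up to isomorphism, which has a separate proof with four cases in \cite{AG}.

\section{Locally finite derivations of a rigid algebra} \label{s2}

A derivation $D$ of an algebra $A$ is \emph{locally finite} if for each $a\in A$ the elements $D^s(a)$, $s\ge 0$, span a finite-dimensional space. If $A=\bigoplus_{i\in\ZZ}A_i$ is graded, then $D$ has \emph{degree} $k$ if $D(A_i)\subseteq A_{i+k}$ for all $i$. The \emph{Euler derivation} multiplies $A_i$ by $i$. It is locally finite, and its eigenvectors are the nonzero homogeneous elements.

The next argument comes from the proof of \cite[Theorem~1]{AG} and goes back to Flenner and Zaidenberg \cite{FZ}.

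\begin{lemma} \label{lf}
Let $A$ be a finitely generated $\ZZ$-graded algebra without nonzero locally nilpotent derivations. Then every locally finite derivation $D$ of $A$ has degree zero.
\end{lemma}

\begin{proof}
Finite generation allows us to write $D$ as a finite sum of derivations $D_k$ of degree $k$. Suppose that $D\ne D_0$. Reversing the grading if necessary, we may assume that the largest $k$ with $D_k\ne0$ is positive. Let $a\in A_i$. For some $s$, the element $D^s(a)$ is a linear combination of $a,D(a),\ldots,D^{s-1}(a)$. Taking components of degree $i+sk$ gives $D_k^s(a)=0$. So $D_k$ is locally nilpotent, which is impossible.
\end{proof}

\begin{remark}
By Lemma~\ref{lf}, any two one-dimensional tori acting on a rigid affine variety $X$ commute. Hence any two subtori of $\Aut(X)$ generate a subtorus, and a subtorus of the largest dimension contains all the others. This is \cite[Theorem~1]{AG} with essentially its original proof. We shall not use it.
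\end{remark}

\section{Automorphisms of a rigid trinomial hypersurface} \label{s3}

Let $R=\KK[x_1,\ldots,x_n]$. We call $f\in R$ \emph{separated} if
$$
f=M_1+\ldots+M_r,\qquad r\ge 3,
$$
where the \emph{terms} $M_i$ are nonconstant monomials with coefficient $1$ and each variable occurs in exactly one of them. Trinomials are the separated polynomials with $r=3$. Let $X=\{f=0\}\subseteq\KK^n$.

For a variable $x$ we write $\partial_x=\partial/\partial x$ and $f_x=\partial_xf$. If $x$ occurs in $M_i$, then $f_x$ is a nonzero scalar multiple of $M_i/x$. A repeated irreducible factor of $f$ would divide $f_x$, whereas no variable divides $f$. So $f$ is squarefree and $\KK[X]=R/(f)$.

Let $P(f)\subseteq S_n$ consist of the permutations of the variables that fix $f$, and let
$$
\HH=\{\lambda\in(\KK^\times)^n \mid M_1(\lambda)=\ldots=M_r(\lambda)\}
$$
act on $\KK^n$ by coordinatewise multiplication. Both groups preserve $X$. The character group of $\HH$ is the quotient of $\ZZ^n$ by the differences of the exponent vectors of the terms. Thus for $r=3$ the group $\HH$ is the quasitorus of \cite{AG}, and the following statement is exactly \cite[Theorem~3]{AG}. For $r>3$ it appears in \cite{Tr}.

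\begin{theorem} \label{main}
If the hypersurface $X$ of a separated polynomial $f$ is rigid, then
$$
\Aut(X)=P(f)\ltimes\HH.
$$
\end{theorem}

We prove this in Section~\ref{s4}.

\begin{example}
For $d\ge3$ the surface $x_1^d+x_2^d+x_3^d=0$ is rigid \cite[Lemma~4]{KZ}, so its automorphism group is $S_3\ltimes((\ZZ/d\ZZ)^2\times\KK^\times)$. This fact is an ingredient of the proof in \cite{AG}, while here it is a consequence.
\end{example}

\section{Proof of Theorem~\ref{main}} \label{s4}

A grading of $R$ is \emph{admissible} for $f$ if it assigns positive integer degrees to the variables and makes $f$ homogeneous. To get one, give each variable of $M_i$ the degree $N/N_i$, where $N_i$ is the sum of the exponents in $M_i$ and $N=N_1\cdots N_r$. An admissible grading descends to a nonnegative grading of $\KK[X]$ with $\KK[X]_0=\KK$.

We first record two well-known consequences of rigidity; compare \cite{Ar,Ga}.

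\begin{lemma} \label{weights}
Let $X$ be rigid. Then all exponents in $f$ are at least $2$, and at most one term is the square of a variable. Consequently, in every admissible grading
\begin{equation} \label{ineq}
\deg x+\deg z<\deg f \quad\text{for any two distinct variables } x,z.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $x$ has exponent $1$, and take a variable $z$ from another term. The derivation $f_z\partial_x-f_x\partial_z$ kills $f$. It is locally nilpotent, because $f_x$ involves neither $x$ nor $z$, and $f_z$ does not involve $x$. It is nonzero on $\KK[X]$, because $f\nmid f_x$. This contradicts rigidity. If two terms are squares of variables, a linear change of these two variables turns their sum into $uv$, and the same construction applies to $u$ and a variable $z$ of a third term.

Thus $2\deg x\le\deg f$ for every variable $x$. Equality means that $x^2$ is a term, so it holds for at most one variable. This gives \eqref{ineq}.
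\end{proof}

The \emph{Jacobian ideal} $J_f=(f_{x_1},\ldots,f_{x_n})\subseteq R$ is a monomial ideal. In particular, each monomial occurring in an element of $J_f$ is divisible by some $f_{x_j}$.

\begin{lemma} \label{key}
Let $X$ be rigid and fix an admissible grading. If a derivation $\delta$ of $R$ has degree zero and $\delta(J_f)\subseteq J_f$, then $\delta(x)\in\KK x$ for every variable $x$.
\end{lemma}

\begin{proof}
Let $x$ occur in the term $M$ with exponent $l\ge2$. Suppose that a monomial $m\ne x$ occurs in $\delta(x)$. Then $\deg m=\deg x$, so $x\nmid m$. In the expression
$$
\delta(f_x)=\delta(x)f_{xx}+\sum_{z\ne x}\delta(z)f_{xz}
$$
the first summand contains the monomial $mM/x^2$, in which $x$ has exponent $l-2$. This monomial does not cancel, since the other summands are divisible by $x^{l-1}$. As $\delta(f_x)\in J_f$, some $f_z$ divides $mM/x^2$.

The variable $z$ does not occur in $M$, for otherwise $x^{l-1}$ would divide $f_z$. Hence $f_z$ is coprime to $M$ and divides $m$. We get $\deg f-\deg z\le\deg m=\deg x$, contrary to \eqref{ineq}.
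\end{proof}

We now apply Lemma~\ref{key} twice: first to make an isomorphism graded, and then to make it monomial.

\begin{proposition} \label{mono}
Let $f\in R$ and $g\in S=\KK[y_1,\ldots,y_p]$ be separated polynomials with hypersurfaces $X$ and $Y$, and let $X$ be rigid. Then every isomorphism of $\KK$-algebras $\phi\colon\KK[X]\to\KK[Y]$ has the form $x_j\mapsto\lambda_jy_{\sigma(j)}$, where $\lambda\in\HH$ and $\sigma$ is a bijection between the variables that turns $f$ into $g$.
\end{proposition}

\begin{proof}
Since $Y\cong X$, the lemmas above apply to $Y$ as well.

\smallskip

{\it Step 1. There are admissible gradings for which $\phi$ preserves degrees.}
Start with any admissible gradings of $R$ and $S$, and let $E$ be the Euler derivation of $\KK[X]$. The derivation $D=\phi E\phi^{-1}$ of $\KK[Y]$ is locally finite, so it has degree zero by Lemma~\ref{lf}. Choosing homogeneous representatives of the elements $D(y_k)$, we lift $D$ to a derivation $\delta$ of $S$ of degree zero. Then $\delta(g)\in(g)$, and so $\delta(g)=cg$ with $c\in\KK$. Differentiating this equality with respect to a variable $y$, we obtain
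$$
\delta(g_y)=cg_y-\sum_k\partial_y\bigl(\delta(y_k)\bigr)\,g_{y_k}\in J_g.
$$
Thus $\delta$ preserves $J_g$, and Lemma~\ref{key} gives $\delta(y_k)=w_ky_k$ with $w_k\in\KK$.

It follows that the nonconstant function $\phi^{-1}(y_k)$ is an eigenvector of $E$ with eigenvalue $w_k$. So $w_k$ is a positive integer and $\phi^{-1}(y_k)$ is homogeneous of degree $w_k$. Regrade $S$ by $\deg y_k=w_k$. The new grading is admissible because $\delta(g)=cg$, and now $\phi^{-1}$ and $\phi$ preserve degrees.

\smallskip

{\it Step 2. The map $\phi$ lifts to a graded isomorphism $\Phi\colon R\to S$ with $\Phi(J_f)=J_g$.}
Lift $\phi$ and $\phi^{-1}$ to degree-preserving homomorphisms $\Phi\colon R\to S$ and $\Psi\colon S\to R$. The polynomial $\Psi\Phi(x_j)-x_j$ lies in $(f)$ and is homogeneous of degree $\deg x_j<\deg f$, so it is zero. By symmetry, $\Phi$ and $\Psi$ are mutually inverse. Hence $\Phi(f)=\mu g$ with $\mu\in\KK^\times$. The chain rule
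$$
\mu g_y=\sum_j\Phi(f_{x_j})\,\partial_y\bigl(\Phi(x_j)\bigr)
$$
gives $J_g\subseteq\Phi(J_f)$, and the same rule for $\Psi$ gives the opposite inclusion.

\smallskip

{\it Step 3. The map $\Phi$ permutes and rescales the variables.}
For each variable $y$, the derivation $y\partial_y$ of $S$ has degree zero and preserves the monomial ideal $J_g$. By Step~2, Lemma~\ref{key} applies to $\Phi^{-1}\circ y\partial_y\circ\Phi$. So $\Phi(x_j)$ is an eigenvector of every $y\partial_y$, that is, a scalar multiple of a monomial. Being irreducible, it equals $\lambda_jy_{\sigma(j)}$ for some $\lambda_j\in\KK^\times$ and some index $\sigma(j)$. The map $\sigma$ is bijective because $\Phi$ is. Finally, comparing terms in
$$
\mu g=\Phi(f)=\sum_iM_i(\lambda)\,\sigma(M_i),
$$
we see that $\sigma(f)=g$ and $M_i(\lambda)=\mu$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In $\GL_n(\KK)$ the subgroup $P(f)$ normalizes $\HH$ and meets it trivially. The product $P(f)\ltimes\HH$ acts faithfully on $X$, since $(f)$ contains no nonzero linear form by Lemma~\ref{weights}. By Proposition~\ref{mono} with $g=f$, every automorphism of $X$ belongs to this product.
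\end{proof}

\section{The isomorphism problem} \label{s5}

For trinomials, the following result is \cite[Theorem~5]{AG}.

\begin{theorem} \label{iso}
Let $f$ and $g$ be separated polynomials, and assume that $\{f=0\}$ is rigid. The hypersurfaces $\{f=0\}$ and $\{g=0\}$ are isomorphic exactly when $f$ and $g$ agree after renaming the variables.
\end{theorem}

\begin{proof}
A renaming of the variables gives an isomorphism. The converse is contained in Proposition~\ref{mono}.
\end{proof}

\begin{remark}
For sums of pure powers with exponents at least $2$, the conclusion of Theorem~\ref{iso} is known without the rigidity assumption \cite[Theorem~7]{HU}.
\end{remark}

\end{document}
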